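\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ma}{{\mathcal M_\alpha}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bilinear oscillatory integrals with an arbitrary phase]{Optimal decay for bilinear oscillatory integrals with an arbitrary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; 42B15}
\keywords{Bilinear multipliers; oscillatory integrals; Brascamp--Lieb inequalities}

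\begin{abstract}
We estimate the pseudo-product with symbol $e^{i\lambda\phi}m$ from $L^p\times L^q$ to $L^r$, where $m$ is a compactly supported Coifman--Meyer symbol and $\phi$ is any smooth real phase. No non-degeneracy is assumed, and the exponents range over $1\le p,q,r\le\infty$. The rate of decay is given explicitly by the ranks of six matrices built from the Hessian of $\phi$, and it is the best rate which is stable under perturbation of the Hessian. For $p,q\le 2\le r$ it is exact for every quadratic phase, and it yields a necessary and sufficient condition for the estimate of Bernicot and Germain. The proof combines wave packets with the nonlinear Brascamp--Lieb inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

\subsubsection{Oscillating pseudo-products}
Let $\phi$ be a smooth real function of $\xi=(\xi_1,\xi_2)\in\R^{2d}$ and let $m$ be a compactly supported Coifman--Meyer symbol. For $\lambda\ge1$, set
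$$
B_\lambda(f,g)(x)=\frac1{(2\pi)^{d/2}}\int_{\R^{2d}}e^{ix\cdot(\xi_1+\xi_2)}e^{i\lambda\phi(\xi)}m(\xi)\widehat f(\xi_1)\widehat g(\xi_2)\,d\xi .
$$
Such operators arise in Duhamel's formula for quadratic dispersive equations, with $\lambda$ playing the role of time. We write $\alpha=(\frac1p,\frac1q,\frac1{r'})$, and $\|B_\lambda\|_\alpha$ for the norm of $B_\lambda$ from $L^p\times L^q$ to $L^r$. The problem is to find how this norm depends on $\lambda$.

\subsubsection{The theorem of Bernicot and Germain}
The main result of \cite{BG} (Theorems 4.5 and 6.6 there) is the estimate
\begin{equation}\label{BG}
\|B_\lambda\|_\alpha\lesssim\lambda^{-\sigma_0(\alpha)},\qquad
\sigma_0(\alpha)=\frac d2\Big(\frac1p+\frac1q-\frac1r\Big).
\end{equation}
It is stated under four non-degeneracy conditions on $\phi$, for $\alpha$ in the tetrahedron whose vertices are $(1,1,1)$ and the permutations of $(1,\frac12,\frac12)$, with $p,q,r'>1$ if $m$ is singular. Examples in \cite[Section 8]{BG} show that the tetrahedron cannot be enlarged for all such phases at once. This leaves open the rate outside the tetrahedron, the range of \eqref{BG} for a given phase, and the case of degenerate phases.

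\subsubsection{Other related work}
For $p=q=r=2$, Plancherel's theorem turns $B_\lambda$ into a trilinear oscillatory integral of convolution type, in the framework of Christ, Li, Tao and Thiele \cite{CLTT}. When $d=1$, Li \cite{Li} obtained the decay $\lambda^{-1/6}$ under a condition on third derivatives, and the degenerate cases were settled by Xiao \cite{X} and Deng, Shi and Yan \cite{DSY}. Higher dimensions are considered in \cite{NOZ}. These results draw their decay from derivatives of order at least three, and are complementary to ours. The classical $L^2$ bound for twisted convolution \cite{F} is the case of an antisymmetric bilinear phase. See \cite{RRS,JS} for oscillating bilinear multipliers with H\"older exponents, and \cite{BG2} for the effect of integrating in $\lambda$.

\subsection{Results}

\subsubsection{The exponent}
Put $\xi_3=-\xi_1-\xi_2$ and read indices modulo $3$. The operator
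$$
D_1=\nabla_{\xi_2},\qquad D_2=-\nabla_{\xi_1},\qquad D_3=\nabla_{\xi_1}-\nabla_{\xi_2}
$$
with index $j$ differentiates while keeping $\xi_j$ fixed. At a given point, let $H=\Hess\phi$ and let $M_j$ be the $d\times d$ matrix $D_{j+1}D_{j+2}\phi$. Since $D_1+D_2+D_3=0$, the matrix $\Omega=M_j-M_j^t$ does not depend on $j$. Define
$$
G=\begin{pmatrix}M_1^t&M_2\end{pmatrix},\qquad
N=\begin{pmatrix}0&M_1\\M_2&\Omega\end{pmatrix},\qquad
C(s)=\begin{pmatrix}0&M_1^t&-M_1\\-M_2&0&M_2^t\\M_3^t&-sM_3&0\end{pmatrix},
$$
and $\rk C=\max_{s\in\R}\rk C(s)$. Consider the following six points and values.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
&v_\Omega&v_C&v_H&v_M&v_N&v_G\\ \hline
\alpha&(\frac12,\frac12,\frac12)&(\frac23,\frac23,\frac23)&(1,1,1)&(1,\frac12,\frac12)&(\frac34,\frac34,\frac12)&(1,1,\frac12)\\
\sigma&\frac14\rk\Omega&\frac16\rk C&\frac12\rk H&\frac12\rk M_1&\frac14\rk N&\frac12\rk G
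\end{array}
\end{equation}
The region $1\ge\alpha_1\ge\alpha_2\ge\alpha_3\ge\frac12$ is the union of the tetrahedra
$$
T_1=[v_M,v_N,v_C,v_\Omega],\qquad T_2=[v_M,v_N,v_C,v_H],\qquad T_3=[v_M,v_N,v_G,v_H].
$$
We define $\sigma(H,\alpha)$ to be affine in $\alpha$ on each of them, with the values \eqref{table}. On the rest of the cube $[\frac12,1]^3$, we first relabel the $\alpha_j$, together with the $D_j$, so that $\alpha_1\ge\alpha_2\ge\alpha_3$. Outside this cube we put
\begin{equation}\label{ext}
\sigma(H,\alpha)=\sigma(H,\beta)-d\sum_j(\beta_j-\alpha_j),\qquad \beta_j=\max(\alpha_j,\tfrac12).
\end{equation}

Call $\alpha$ \emph{admissible} if $0\le\alpha_j\le1$ and $\sum_j\alpha_j\ge1$; the last condition is forced by translation invariance. If $m$ is not smooth at the origin, we also exclude $(1,0,0)$ and its permutations, where the Coifman--Meyer theorem itself fails.

\subsubsection{The main theorem}
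\begin{thm}\label{main}
Let $\phi$ be a smooth real function, $m\not\equiv0$ a compactly supported Coifman--Meyer symbol, and $\alpha$ admissible.
\begin{enumerate}
\item[(i)] For all $\lambda\ge1$,
$$
\|B_\lambda\|_\alpha\lesssim\lambda^{-\sigma},\qquad \sigma=\min_{\xi\in\Supp m}\sigma(\Hess\phi(\xi),\alpha).
$$
\item[(ii)] Let $\phi$ be a polynomial of degree at most $2$. If $p,q\le2\le r$, then $\|B_\lambda\|_\alpha\sim\lambda^{-\sigma}$ for large $\lambda$. For the other $\alpha$, the same holds, with the same $\sigma$, for the phase
$\phi+\frac\epsilon2\sum_{\alpha_j<1/2}|\xi_j|^2$
and all but finitely many $\epsilon\in\R$.
\item[(iii)] Let $p,q\le2\le r$. If $m$ is smooth and non-zero near $\xi^0$, and $H=\Hess\phi(\xi^0)$, then for large $\lambda$
$$
\|B_\lambda\|_\alpha\gtrsim\lambda^{-\frac23\sigma_0(\alpha)-\frac13\sigma(H,\alpha)}.
$$
\end{enumerate}
\end{thm}

By (ii), $\sigma(\cdot,\alpha)$ is the largest lower semicontinuous function of $H$ for which (i) is true. In the cube $[\frac12,1]^3$ one has $\sigma\le\sigma_0$. Comparing (i), (iii) and \eqref{table}, we obtain a characterization of \eqref{BG}.

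\begin{cor}\label{iff}
Let $O\subset\R^{2d}$ be open, $\phi$ smooth and real, and $1\ge\alpha_1\ge\alpha_2\ge\alpha_3\ge\frac12$. Then \eqref{BG} holds for all Coifman--Meyer symbols with compact support in $O$ if and only if
\begin{itemize}
\item $\alpha$ belongs to $T_1$ or $T_2$, and
\item for each vertex at which $\alpha$ has a positive barycentric coordinate, the matrix attached to it in \eqref{table} has full rank at every point of $O$.
\end{itemize}
\end{cor}

Thus \eqref{BG} holds on the closed tetrahedron of \cite{BG} exactly when $H,M_1,M_2,M_3$ are invertible. If $\Omega$ is invertible too, it extends to the convex hull of this tetrahedron and $(\frac12,\frac12,\frac12)$.

\begin{rem}
Two of the four conditions printed in the arXiv version of \cite{BG} differ from these, apparently because of a sign in the computation of the adjoints. The phase $|\xi_1|^2+|\xi_2|^2$ satisfies all four printed conditions, but it has $M_3=0$ and gives no decay from $L^2\times L^2$ to $L^\infty$.
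\end{rem}

\begin{rem}
Two things are not determined here. First, if $\phi$ is not quadratic and $\sigma<\sigma_0$, the exact rate depends on higher derivatives. Both ends of the interval left by (i) and (iii) occur: for $d=1$ and $\alpha=v_\Omega$, the exponent in (iii) is Li's $\frac16$. Second, we do not compute the rate for the exceptional values of $\epsilon$ in (ii). Such values exist, as $\phi=0$ and $\alpha=(\frac13,\frac13,\frac13)$ show.
\end{rem}

\subsubsection{Method and plan}
In \emph{Section \ref{sec:upper}} we prove the upper bound, for any degree of multilinearity. A wave packet decomposition reduces it to a positive sum over a Lagrangian manifold, which we estimate by the nonlinear Brascamp--Lieb inequality of Bennett, Bez, Buschenhenke, Cowling and Flock \cite{BBBCF}. The almost diagonalization by wave packets goes back to C\'ordoba and Fefferman \cite{CF}; see also \cite{CNR}, and \cite{GU} for multilinear oscillatory integrals.

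The resulting exponent is a maximum over subspaces. \emph{Section \ref{sec:ranks}} computes it in the bilinear case. The choice of matrices was suggested by the semi-invariants of the quiver $\widetilde E_6$ (see \cite{SW}), but the proof is elementary. \emph{Section \ref{sec:lower}} contains the lower bounds, and \emph{Section \ref{sec:appl}} some applications.

\section{Notations}

We write $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\lfloor x\rfloor$ is the coordinatewise integer part. Implicit constants do not depend on $\lambda$ or on the functions. The letter $L$ denotes an arbitrarily large integer. A \emph{Coifman--Meyer symbol} is smooth away from $0$ and satisfies $|\partial^\gamma m(\xi)|\lesssim_\gamma|\xi|^{-|\gamma|}$.

Let $n\ge2$, $\xi=(\xi_1,\dots,\xi_{n-1})\in\R^{(n-1)d}$ and $\xi_n=-\xi_1-\dots-\xi_{n-1}$. A bounded function $a$ defines, on Schwartz functions, the form
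$$
\Lambda[a](f_1,\dots,f_n)=\int a(\xi)\prod_{j=1}^n\widehat f_j(\xi_j)\,d\xi .
$$
Its norm on $\prod_jL^{p_j}$, where $\alpha_j=1/p_j$, is denoted by $\|a\|_\Ma$. For $n=3$ we have $\|B_\lambda\|_\alpha=\|e^{i\lambda\phi}m\|_\Ma$. Admissibility is defined as before, and $\sigma_0(\alpha)=\frac d2(\sum_j\alpha_j-1)$.

The norm $\|a\|_\Ma$ does not change if $a$ is translated, or multiplied by $e^{i\ell}$ with $\ell$ real and affine. By scaling and Fourier inversion,
\begin{equation}\label{basic}
\|a(R\,\cdot)\|_\Ma=R^{-2\sigma_0(\alpha)}\|a\|_\Ma,\qquad
\|ba\|_\Ma\lesssim\|\widehat b\|_1\|a\|_\Ma .
\end{equation}
With the inequalities of H\"older and Bernstein, this shows that bounded subsets of $C_0^\infty$ are bounded in $\Ma$ when $\sum_j\alpha_j\ge1$. The Coifman--Meyer theorem \cite{CM,GT} states that Coifman--Meyer symbols belong to $\Ma$ when $\sum_j\alpha_j=1$ and $0\le\alpha_j<1$ for all $j$.

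\section{The case of an arbitrary phase}\label{sec:upper}

\subsection{The multilinear estimate}
For $z=(t,\xi)\in\R^d\times\R^{(n-1)d}=\R^{nd}$, define the submersions
$$
X_j(z)=t+\nabla_{\xi_j}\phi(\xi)\quad(j<n),\qquad X_n(z)=t,\qquad P_j(z)=(X_j(z),\xi_j).
$$
At a point where $\Hess\phi=H$, their differentials are
$$
x_j(t,\xi)=t+(H\xi)_j,\qquad \pi_j(t,\xi)=(x_j(t,\xi),\xi_j),
$$
with the convention $(H\xi)_n=0$. The map $(\pi_1,\dots,\pi_n)$ identifies $\R^{nd}$ with
\begin{equation}\label{lag}
\cL=\Big\{(x_j,\xi_j)_{j\le n}:\ \sum_j\xi_j=0,\quad \sum_jx_j\cdot\xi_j'=H\xi\cdot\xi'\ \text{ for all }\xi'\Big\}.
\end{equation}
In this description all the indices play the same role. For a subspace $W\subset\R^{nd}$, set
\begin{equation}\label{defect}
\delta_\alpha(W)=\dim W-\sum_{j=1}^n\big[(1-\alpha_j)\dim\pi_jW+(2\alpha_j-1)\dim x_jW\big].
\end{equation}
For $\beta\in[\frac12,1]^n$ let
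\begin{equation}\label{kappa}
\kappa(H,\beta)=\max_W\delta_\beta(W)\ge0,\qquad \sigma(H,\beta)=\sigma_0(\beta)-\tfrac12\kappa(H,\beta),
\end{equation}
and extend $\sigma$ by \eqref{ext}. We shall see in Section \ref{sec:ranks} that for $n=3$ this is the function of the introduction.

\begin{thm}\label{upper}
Let $n\ge2$, let $\phi$ be smooth and real, $m$ a compactly supported Coifman--Meyer symbol, and $\alpha$ admissible. Then for $\lambda\ge1$
$$
\|e^{i\lambda\phi}m\|_\Ma\lesssim\lambda^{-\sigma},\qquad\sigma=\min_{\Supp m}\sigma(\Hess\phi,\alpha).
$$
\end{thm}

The proof uses the following discrete inequality. For linear maps it is due to Maldague \cite{Ma}, who also obtained a Kakeya version with an $R^\epsilon$ loss; see \cite{HJ} for recent endpoint inequalities of curved Kakeya type. We derive it from \cite{BBBCF} in Section \ref{sec:BL}.

\begin{prop}\label{BL}
Let $\Psi_i:\R^\ell\to\R^{\ell_i}$ be finitely many smooth submersions, $\tau_i\in[0,1]$, $A>0$, and $Z\subset\R^\ell$ compact. Set
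$$
\kappa=\max_{z\in Z}\ \max_{W\subset\R^\ell}\Big[\dim W-\sum_i\tau_i\dim d\Psi_i(z)W\Big].
$$
Then for $R\ge1$ and $F_i:\Z^{\ell_i}\to[0,\infty)$,
$$
\sum_{\substack{z\in R^{-1}\Z^\ell\\ \dist(z,Z)\le A/R}}\ \prod_iF_i\big(\lfloor R\Psi_i(z)\rfloor\big)^{\tau_i}\lesssim R^\kappa\prod_i\|F_i\|_{\ell^1}^{\tau_i}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $\phi$ has compact support. Put
$$
R=\sqrt\lambda,\qquad\Phi(\xi)=R^2\phi(\xi/R),\qquad\mu(\xi)=m(\xi/R).
$$
The derivatives of $\Phi$ of order at least $2$ are bounded, and $\mu$ is a Coifman--Meyer symbol, uniformly in $R$. Let $\beta$ be as in \eqref{ext} and $\kappa=\max_{\Supp m}\kappa(\Hess\phi,\beta)$. By \eqref{basic}, we must show that
\begin{equation}\label{goal}
\|e^{i\Phi}\mu\|_\Ma\lesssim R^{\kappa+d\sum_j(\beta_j-\alpha_j)}.
\end{equation}

\medskip\noindent\underline{Step 1: the singularity of the symbol.}
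Let $\chi\in C_0^\infty$ equal $1$ near $0$. Once its affine part is removed, $\Phi$ has bounded derivatives near $\Supp\chi$. Hence $\|e^{i\Phi}\chi\mu\|_\Ma\lesssim\|\chi\mu\|_\Ma$ by \eqref{basic}. If $\sum_j\alpha_j>1$, the part of $\chi\mu$ where $|\xi|\sim2^{-k}$ has norm $O(2^{-2k\sigma_0(\alpha)})$, and these bounds are summable over $k\ge0$. If $\sum_j\alpha_j=1$, we use the Coifman--Meyer theorem. So $\chi\mu$ contributes $O(1)$ to \eqref{goal}.

We may therefore replace $\mu$ by $(1-\chi)\mu$ and assume that all derivatives of $\mu$ are bounded. When $m$ is smooth this holds from the start, and the step is not needed.

\medskip\noindent\underline{Step 2: wave packets.}
Take a real $\theta\in C_0^\infty((-1,1)^d)$ with $\sum_{\nu\in\Z^d}\theta(\cdot-\nu)^2=1$. Expanding $\widehat f\,\theta(\cdot-\nu)$ in a Fourier series gives
$$
\widehat f(\zeta)=(2\pi)^{-d}\sum_{y,\nu\in\Z^d}c(y,\nu)\,\theta(\zeta-\nu)e^{-iy\cdot\zeta},\qquad
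c(y,\nu)=\int f(x+y)\widehat\theta(x)e^{-i\nu\cdot x}\,dx .
$$
We have
\begin{equation}\label{coef}
\|c\|_{(p)}:=\big\|\,\|c(y,\nu)\|_{\ell^{\max(2,p')}_\nu}\big\|_{\ell^p_y}\lesssim\|f\|_p,\qquad1\le p\le\infty.
\end{equation}
This is clear for $p=1$, and is Parseval's identity for $p=2$. For $p=\infty$, apply Bessel's inequality to the periodization of $f(\cdot+y)\widehat\theta$. The other cases follow by interpolation.

Expand each $f_j$, with coefficients $c_j$. The factor multiplying $\prod_jc_j(y_j,\nu_j)$ in $\Lambda[e^{i\Phi}\mu]$ is a constant times
$$
\int e^{i\Phi(\xi)-i\sum_{j<n}(y_j-y_n)\cdot\xi_j}\mu(\xi)\prod_{j=1}^n\theta(\xi_j-\nu_j)\,d\xi .
$$
Put $\nu'=(\nu_1,\dots,\nu_{n-1})$. The integral vanishes unless $|\sum_j\nu_j|\lesssim1$ and $\dist(\nu',R\Supp m)\lesssim1$. Subtracting from $\Phi$ its affine approximation at $\nu'$ and integrating by parts, we see that it is
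$$
O\Big(\prod_{j<n}\langle y_j-y_n-\nabla_{\xi_j}\Phi(\nu')\rangle^{-L}\Big).
$$
In terms of $z=R^{-1}(y_n,\nu')$ and $k_j=(y_j,\nu_j)-\lfloor RP_j(z)\rfloor$, it is thus $O(\langle k\rangle^{-L})$. The norms in \eqref{coef} are invariant under translations of $\Z^{2d}$, so we can sum over $k$. It remains to prove
\begin{equation}\label{positive}
\sum_z\prod_j\big|c_j(\lfloor RP_j(z)\rfloor)\big|\lesssim R^{\kappa+d\sum_j(\beta_j-\alpha_j)}\prod_j\|c_j\|_{(p_j)}
\end{equation}
for arbitrary sequences $c_j$. Here $z=(t,\xi)$ runs over the points of $R^{-1}\Z^{nd}$ with $\dist(\xi,\Supp m)\lesssim1/R$.

\medskip\noindent\underline{Step 3: the positive sum.}
Split the sum according to $Rt\in\lceil R\rceil(l+[0,1)^d)$, $l\in\Z^d$. The part with index $l$ only involves the restriction $c_j^l$ of $c_j$ to $|y-\lceil R\rceil l|\lesssim R$. An integer translation in $y$ reduces it to the case $l=0$, where $t\in[0,2]^d$.

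Let $1/s_j=1-\beta_j$, so that $s_j=\max(2,p_j')$, and define
$$
a_j(y)=\|c_j^l(y,\cdot)\|_{\ell^{s_j}},\qquad h_j=a_j^{1/\beta_j},\qquad
F_j(y,\nu)=\Big(\frac{|c_j^l(y,\nu)|}{a_j(y)}\Big)^{s_j}h_j(y),
$$
with $F_j=0$ where $a_j=0$. If $\beta_j=1$, the factor $F_j$ is omitted. Then
$$
|c_j^l(y,\nu)|\le F_j(y,\nu)^{1-\beta_j}h_j(y)^{2\beta_j-1},\qquad\|F_j\|_{\ell^1}=\|h_j\|_{\ell^1}.
$$
Apply Proposition \ref{BL} on $Z=[0,2]^d\times\Supp m$, to the maps $P_j$ with exponents $1-\beta_j$ and the maps $X_j$ with exponents $2\beta_j-1$. The part with index $l$ is at most a constant times
$$
R^\kappa\prod_j\|a_j\|_{\ell^{1/\beta_j}}\lesssim R^{\kappa+d\sum_j(\beta_j-\alpha_j)}\prod_j\|c_j^l\|_{(p_j)},
$$
because $a_j$ is supported on $O(R^d)$ points. As $l$ varies, these supports have bounded overlap. Since $\sum_j\alpha_j\ge1$, H\"older's inequality in $l$ gives \eqref{positive}.
\end{proof}

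\subsection{Proof of Proposition \ref{BL}}\label{sec:BL}
We use \cite[Theorem 1.1]{BBBCF}, together with the finiteness criterion of \cite{BCCT}, in the following form. \emph{Let $\psi_i=d\Psi_i(z_0)$. Suppose that $\dim W\le\sum_i\tau_i\dim\psi_iW$ for every subspace $W$, with equality for $W=\R^\ell$. Then $z_0$ has a neighbourhood $U$ such that, for all $g_i\ge0$,}
\begin{equation}\label{NLBL}
\int_U\prod_ig_i(\Psi_i(z))^{\tau_i}\,dz\lesssim\prod_i\Big(\int g_i\Big)^{\tau_i}.
\end{equation}

The proposition is trivial for bounded $R$. By compactness, it is enough to estimate the sum over a small neighbourhood of a point $z_0$, for large $R$, with $\kappa$ computed at $z_0$.

As a function of $\tau$, $\kappa$ is the maximum of finitely many affine functions with integer coefficients. So $\tau$ is a convex combination of rational points of a polytope on which $\kappa$ is affine. By H\"older's inequality we may take $\tau$ rational. After repeating the maps, we may assume that every $\tau_i$ equals $1/Q$, with $Q$ an integer. The integer-valued function
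$$
\Delta(W)=Q\dim W-\sum_i\dim\psi_iW
$$
has maximum $Q\kappa$, and satisfies $\Delta(W+W')+\Delta(W\cap W')\ge\Delta(W)+\Delta(W')$. Its maximizers are therefore closed under sums and intersections. We now modify the maps until \eqref{NLBL} applies.

\medskip\noindent\underline{Adding maps.}
If $\max\Delta>0$, the smallest maximizer $W_0$ is not $\{0\}$. Add to the list a coordinate function of $\R^\ell$ which does not vanish on $W_0$, with exponent $1/Q$. For the corresponding $F$, take the indicator function of an interval of length $O(R)$, so large that the sum is unchanged. This costs a factor $O(R^{1/Q})$. All maximizers contain $W_0$, so $\max\Delta$ drops by one. After $Q\kappa$ steps we have $\max\Delta=0$, at a total cost of $O(R^\kappa)$.

\medskip\noindent\underline{Deleting coordinates.}
Suppose that $\max\Delta=0>\Delta(\R^\ell)$, and let $W_1$ be the largest maximizer. There is an $i$ with $\psi_iW_1\ne\R^{\ell_i}$, since otherwise $\Delta(\R^\ell)\ge\Delta(W_1)$. Choose a coordinate vector of $\R^{\ell_i}$ outside $\psi_iW_1$. Delete that coordinate of $\Psi_i$, and replace $F_i$ by its sum over that coordinate. This preserves $\|F_i\|_{\ell^1}$ and does not decrease the sum to be estimated. If $\ell_i$ becomes $0$, we discard the factor.

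For $W\subset W_1$, $\Delta(W)$ is unchanged. For the other $W$, it was at most $-1$ and increases by at most one. So $\max\Delta$ remains $0$, while $\Delta(\R^\ell)$ increases by one. After finitely many steps, $\Delta(\R^\ell)=\max\Delta=0$.

\medskip\noindent\underline{Conclusion.}
Let $g_i(w)=\sum_{|k-Rw|\le A'}F_i(k)$, with $A'$ a large constant. Then $\int g_i\lesssim R^{-\ell_i}\|F_i\|_{\ell^1}$, and $g_i\circ\Psi_i\ge F_i(\lfloor R\Psi_i(z)\rfloor)$ on the cube $z+[0,1/R)^\ell$. By \eqref{NLBL}, the sum is at most a constant times $R^{\ell-\sum_i\ell_i/Q}\prod_i\|F_i\|_{\ell^1}^{1/Q}$. The exponent of $R$ is $\Delta(\R^\ell)/Q=0$. \qed

\section{The exponent in the bilinear case}\label{sec:ranks}

The next proposition and Theorem \ref{upper} give Theorem \ref{main}(i).

\begin{prop}\label{ranks}
For $n=3$, the function $\sigma(H,\cdot)$ defined by \eqref{kappa} is affine on $T_1,T_2,T_3$ and takes the values \eqref{table}.
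\end{prop}

\subsection{The maps attached to the vertices}
Let $K_i=\ker\pi_i$. For $u\in\R^d$, let $\iota_iu$ be the element of $K_i$ with $\xi_{i+1}=u$. By \eqref{lag}, $x_{j+1}-x_{j+2}$ is the derivative of $D_j\phi$ in the direction $\xi$. Hence
\begin{equation}\label{iota}
x_j\iota_j=0,\qquad x_j\iota_{j+1}=M_j^t,\qquad x_j\iota_{j+2}=-M_j .
\end{equation}
Given a subspace $W$, put $U_i=W\cap K_i$ and $Y_j=x_jW$. Consider the linear maps
$$
\begin{array}{llll}
\mathsf O:&U_1\oplus U_2\oplus U_3\to W,&(z_i)\mapsto z_1+z_2+z_3,\\[2pt]
\mathsf C_s:&U_1\oplus U_2\oplus U_3\to Y_1\oplus Y_2\oplus Y_3,&(z_i)\mapsto\big(x_1(z_2+z_3),x_2(z_1+z_3),x_3(z_1+sz_2)\big),\\[2pt]
\mathsf H:&W\to Y_1\oplus Y_2\oplus Y_3,&z\mapsto(x_1z,x_2z,x_3z),\\[2pt]
\mathsf M_i:&U_i\to Y_1\quad(i=2,3),&z\mapsto x_1z,\\[2pt]
\mathsf N_i:&U_i\oplus U_3\to Y_1\oplus Y_2\quad(i=1,2),&(z_i,z_3)\mapsto\big(x_1(z_i+z_3),x_2(z_i+z_3)\big),\\[2pt]
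\mathsf G:&W\to Y_1\oplus Y_2,&z\mapsto(x_1z,x_2z),
\end{array}
$$
and let $\mathsf G'$ be the restriction of $\mathsf G$ to $U_3$. Write $\ind$ for the dimension of the source minus that of the target. Since $\dim\pi_jW=\dim W-\dim U_j$, formula \eqref{defect} gives
\begin{equation}\label{ind}
\begin{aligned}
\delta_{v_\Omega}&=\tfrac12\ind\mathsf O,&\delta_{v_M}&=\tfrac12(\ind\mathsf M_2+\ind\mathsf M_3),\\
\delta_{v_C}&=\tfrac13\ind\mathsf C_s,&\delta_{v_N}&=\tfrac14(\ind\mathsf N_1+\ind\mathsf N_2),\\
\delta_{v_H}&=\ind\mathsf H,&\delta_{v_G}&=\tfrac12(\ind\mathsf G+\ind\mathsf G').
\end{aligned}
\end{equation}

By the \emph{full kernel} of one of these maps we mean its kernel for $W=\R^{3d}$. The index is at most the dimension of the full kernel. Equality holds if and only if the map is onto and its source contains the full kernel.

Fix $s\ne0,1$ with $\rk C(s)=\rk C$. By \eqref{iota}, the full kernels have the following dimensions.
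\begin{itemize}
\item For $\mathsf O$ it is $d-\rk\Omega$, because $\sum_i\iota_iu_i=0$ means $u_1=u_2=u_3\in\ker\Omega$.
\item For $\mathsf C_s$, $\mathsf H$ and $\mathsf M_i$ it is $3d-\rk C$, $2d-\rk H$ and $d-\rk M_1$.
\item For $\mathsf N_i$ it is $2d-\rk N$. Indeed, the two matrices are
$\left(\begin{smallmatrix}0&-M_1\\-M_2&M_2^t\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}M_1^t&-M_1\\0&M_2^t\end{smallmatrix}\right)$. Adding the first column to the second turns them into $-N$ and into $N^t$ with its rows exchanged.
\item For $\mathsf G'$ it is $d-\rk G$. For $\mathsf G$ it is $2d-\rk G$, because $x_1=0$ determines $t$, and $x_1-x_2=-M_1^t\xi_1+M_2\xi_2$.
\end{itemize}
Substituting these dimensions for the indices in \eqref{ind}, and forming $\sigma_0-\delta/2$, we obtain exactly the values \eqref{table}.

\subsection{Proof of Proposition \ref{ranks}}
The function $\delta_\alpha(W)$ is affine in $\alpha$. So it suffices to find, for each tetrahedron, a single $W$ for which the maps attached to its four vertices are all onto and have sources containing their full kernels. If one of the maps is onto for $W'$ and for $W''$, then it is onto for $W'+W''$. We build $W$ as a sum of \emph{blocks}, a block being the span in $\R^{3d}$ of the components of one vector of a full kernel.

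\medskip\noindent\underline{Blocks coming from $\mathsf M_i,\mathsf N_i,\mathsf H,\mathsf G,\mathsf G'$.}
Each of these satisfies
$$
Y_1=0\ \text{ or }\ Y_2=0,\qquad x_1U_2=x_1U_3=Y_1,\qquad x_2U_3=Y_2 .
$$
For $\mathsf M_2,\mathsf H,\mathsf G,\mathsf G'$, both $Y_1$ and $Y_2$ vanish. For $\mathsf M_3$ the claim is clear. For $\mathsf N_1$ we have $x_1z_3=0$ and $x_2z_1=-x_2z_3$, and for $\mathsf N_2$ we have $x_2z_3=0$ and $x_1z_2=-x_1z_3$.

It follows that $\mathsf G',\mathsf G,\mathsf M_i,\mathsf N_i$ are onto. Since $x_3U_3=0$, the images of $\mathsf H$ and $\mathsf C_s$ contain $Y_1\oplus Y_2\oplus0$. So $\mathsf H$ is onto, and $\mathsf C_s$ is onto as soon as $Y_3=x_3(U_1+U_2)$. This last condition holds for the blocks coming from $\mathsf M_i,\mathsf N_i$ and $\mathsf H$. Finally, $\mathsf O$ is onto for the blocks coming from $\mathsf M_i$ and $\mathsf N_i$.

\medskip\noindent\underline{Blocks coming from $\mathsf C_{s'}$ with $s'\ne0,s$.}
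Here $Y_j$ is spanned by $x_jz_{j+1}$, and also by $x_jz_{j+2}$. Thus $\mathsf M_i$ is onto, and so is $\mathsf N_i$, which is triangular. Clearly $\mathsf O$ is onto. We have
$$
\mathsf C_s(z_1,z_2,z_3)=(0,0,(s-s')x_3z_2),
$$
so the image of $\mathsf C_s$ contains $0\oplus0\oplus Y_3$. As $\mathsf N_1$ is onto, so is $\mathsf C_s$. If $s'\ne1$, the same argument shows that $\mathsf C_1=\mathsf H\circ\mathsf O$ is onto, and then $\mathsf H$ is onto. Note that the blocks coming from $\mathsf O$ are of this kind, with $s'=1$.

\medskip\noindent\underline{Choice of $W$.}
Let $W_C$ be the sum of the blocks coming from all $\mathsf C_{s'}$ with $s'\ne0,1,s$. The rank of $C(s')$ is constant near $s$, so its kernel varies continuously there. Hence $W_C$ contains the components of the full kernel of $\mathsf C_s$.

In all three cases we take the blocks coming from $\mathsf M_i$ and $\mathsf N_i$. For $T_1$ we add $W_C$ and the blocks coming from $\mathsf O$. For $T_2$ we add $W_C$ and those coming from $\mathsf H$. For $T_3$ we add those coming from $\mathsf H,\mathsf G,\mathsf G'$. By the above, the sum has the required properties. \qed

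\section{Optimality of the estimates}\label{sec:lower}

Equip $\R^{2d}$ with the symplectic form $\omega((x,\xi),(x',\xi'))=x\cdot\xi'-x'\cdot\xi$, and $(\R^{2d})^n$ with the direct sum of these forms. Since $H$ is symmetric, $\cL$ is Lagrangian. We call $W\subset\R^{nd}$ \emph{isotropic} if each $\pi_jW$ is isotropic in $\R^{2d}$.

\subsection{The examples}

\begin{prop}\label{lower}
Let $n\ge2$ and $\alpha\in[0,1]^n$. Let $m$ be smooth and non-zero near $\xi^0$, and let $W$ be isotropic for $H=\Hess\phi(\xi^0)$. Then for large $\lambda$
$$
\|e^{i\lambda\phi}m\|_\Ma\gtrsim\lambda^{-\sigma_0(\alpha)+\delta_\alpha(W)/6}.
$$
If $\phi$ has degree at most $2$, then $\delta_\alpha(W)/6$ can be replaced by $\delta_\alpha(W)/2$.
\end{prop}

\begin{proof}
Let $\Lambda_H=\Lambda[e^{\frac i2H\xi\cdot\xi}]$. For large $\rho$, we construct non-zero functions $f_j$, with spectrum in a ball of radius $O(\rho)$ about $0$, such that
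\begin{equation}\label{model}
|\Lambda_H(f_1,\dots,f_n)|\gtrsim\rho^{\delta_\alpha(W)}\prod_j\|f_j\|_{p_j}.
\end{equation}
Put $I_j=\pi_jW$ and $I=\prod_jI_j$, and view $W$ as a subspace of $\cL$. Replacing $W$ by $\cL\cap I$ keeps the $I_j$ and does not decrease $\delta_\alpha(W)$. So assume that $W=\cL\cap I$.

\medskip\noindent\underline{Step 1: an invariance.}
For $u=(x,\xi)$, let $S_uf(y)=e^{i\xi\cdot(y-x/2)}f(y-x)$, so that
$\widehat{S_uf}(\zeta)=e^{-ix\cdot(\zeta-\xi/2)}\widehat f(\zeta-\xi)$.
The operators $S_uS_{u'}$ and $S_{u+u'}$ differ by a unimodular factor, which is $1$ if $\omega(u,u')=0$. By \eqref{lag} and a translation of the variable of integration,
$$
\Lambda_H(S_{w_1}f_1,\dots,S_{w_n}f_n)=\Lambda_H(f_1,\dots,f_n)\qquad\text{for }w\in\cL .
$$
For Schwartz functions $\gamma_j$, set $k(u)=\Lambda_H(S_{u_1}\gamma_1,\dots,S_{u_n}\gamma_n)$. Then $|k|$ is invariant under translation by $\cL$, and the restriction of $k$ to $I$ is invariant under translation by $W$.

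The subspace $\{x_n=0,\ \xi_1=\dots=\xi_{n-1}=0\}$ is a complement of $\cL$. On it, $k$ is a partial Fourier transform of a Schwartz function. Hence $|k(u)|\lesssim\langle\dist(u,\cL)\rangle^{-L}$, with a constant controlled by Schwartz seminorms of the $\gamma_j$.

Let $I^0$ be a complement of $W$ in $I$. Then $\int_{I^0}k$ depends continuously on the $\gamma_j$. For centred Gaussian $\gamma_j$, $k$ is a non-zero multiple of the exponential of a complex quadratic form. Since it decays on $I^0$, its integral there is not zero. By density, we can fix $\gamma_j$ with $\widehat\gamma_j\in C_0^\infty$ and $\int_{I^0}k\ne0$.

\medskip\noindent\underline{Step 2: the test functions.}
Take $b_j\in C_0^\infty(I_j)$ with $b_j\ge0$ and $b_j(0)>0$. Put $b=\bigotimes_jb_j$ and
$$
f_j=\int_{I_j}b_j(u/\rho)\,S_u\gamma_j\,du .
$$
With compatible normalizations of the measures, dominated convergence gives
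$$
\rho^{-\dim W}\Lambda_H(f_1,\dots,f_n)=\int_{I^0}k(u)\int_Wb(w+u/\rho)\,dw\,du\ \longrightarrow\ \int_{I^0}k\int_Wb\ne0 .
$$

To estimate $f_j$, let $V_j=\{\xi:(0,\xi)\in I_j\}$ and $Y_j=x_jW$. These subspaces of $\R^d$ are orthogonal by isotropy, and $\dim I_j=\dim V_j+\dim Y_j$. Choose $b_j$ to be a tensor product with respect to a splitting $I_j=(\{0\}\times V_j)\oplus I_j'$. The integral over $I_j'$ superposes modulated translates of $\gamma_j$ along a ball of radius $O(\rho)$ in $Y_j$. The integral over $V_j$ multiplies the result by the Fourier transform of a bump of width $\rho$. Writing $y=y_V+y_Y+y_\perp$ for the orthogonal decomposition, we get
$$
|f_j(y)|\lesssim\rho^{\dim V_j}\langle\rho y_V\rangle^{-L}\langle y_Y/\rho\rangle^{-L}\langle y_\perp\rangle^{-L}.
$$
Thus $\|f_j\|_{p_j}\lesssim\rho^{(1-\alpha_j)\dim I_j+(2\alpha_j-1)\dim Y_j}$, and \eqref{model} follows.

\medskip\noindent\underline{Step 3: return to $\phi$.}
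With the notations of Section \ref{sec:upper}, write $\Phi(R\xi^0+\xi)$ as the sum of an affine function, of $\frac12H\xi\cdot\xi$ and of a remainder $E(\xi)$. Take $\rho=R^{1/3}$. Then $E(\rho\,\cdot)$ is bounded in $C^\infty$ on compact sets. If $\phi$ has degree at most $2$, then $E=0$ and we take instead $\rho=cR$, with $c$ small.

Let $\chi\in C_0^\infty$ equal $1$ on a large fixed ball. The function $\chi(\xi/\rho)e^{-iE(\xi)}/m(\xi^0+\xi/R)$ has a Fourier transform bounded in $L^1$. By \eqref{basic} and \eqref{model},
$$
\lambda^{\sigma_0(\alpha)}\|e^{i\lambda\phi}m\|_\Ma\gtrsim\big\|e^{\frac i2H\xi\cdot\xi}\chi(\xi/\rho)\big\|_\Ma\gtrsim\rho^{\delta_\alpha(W)}.\qedhere
$$
\end{proof}

\subsection{The case $p_j\le2$}
For a subspace $W$, let $W^*$ be the set of $z$ such that, for every $j$, $\pi_jz$ lies in the symplectic orthogonal $(\pi_jW)^\omega$. So $W$ is isotropic if and only if $W\subset W^*$.

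\begin{lem}\label{dual}
Let $\beta\in[\frac12,1]^n$. If $W$ maximizes $\delta_\beta$, then so does $W^*$. There is a smallest maximizer, and it is isotropic.
\end{lem}

\begin{proof}
Let $I_j=\pi_jW$ and $I=\prod_jI_j$. Since $W^*=\cL\cap I^\omega=(\cL+I)^\omega$ and $W\subset\cL\cap I$,
\begin{equation}\label{star}
\dim W^*\ge\dim W+\sum_j(d-\dim I_j).
\end{equation}
For $E\subset\R^{2d}$, let $x(E)$ be its projection on the first factor, and put
$$
c_j(E)=(1-\beta_j)\dim E+(2\beta_j-1)\dim x(E).
$$
This is increasing in $E$. We have $\dim E^\omega=2d-\dim E$ and $\dim x(E^\omega)=d-\dim E+\dim x(E)$, whence $c_j(E^\omega)=c_j(E)+d-\dim E$. With \eqref{star}, this gives $\delta_\beta(W^*)\ge\delta_\beta(W)$.

As in Section \ref{sec:BL}, the maximizers are closed under intersection, because the coefficients $1-\beta_j$ and $2\beta_j-1$ are non-negative. The smallest one $W_0$ is then contained in $W_0^*$.
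\end{proof}

Apply Proposition \ref{lower} to $W_0$, for which $\delta_\beta(W_0)=2(\sigma_0-\sigma)$. This proves Theorem \ref{main}(iii) and the first assertion of (ii). Both hold for every $n\ge2$.

\subsection{The other exponents}

\begin{lem}\label{full}
Let $n=3$ and $\beta\in[\frac12,1]^3$. There is an isotropic maximizer $W$ of $\delta_\beta$ such that $\dim\pi_jW=d$ whenever $\beta_j=\frac12$.
\end{lem}

\begin{proof}
By symmetry and Lemma \ref{dual}, we may assume $\beta_1\ge\beta_2\ge\beta_3=\frac12$. Then $\beta$ lies in one of the triangles $[v_M,v_N,v_\Omega]$ and $[v_M,v_N,v_G]$. If $\beta_2=\frac12$, it lies in the first.

We consider the maximizers for a point in the interior of the triangle. Since $\kappa$ is affine on the triangle, they are maximizers at all its points. They are exactly the subspaces for which the maps attached to the three vertices are onto and have sources containing their full kernels.

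In the second triangle, take the smallest maximizer. It is isotropic, and it contains the full kernel of $\mathsf G$. That kernel has dimension $2d-\rk G$ and meets $K_3$ in dimension $d-\rk G$. Its image under $\pi_3$ therefore has dimension $d$, as required.

In the first triangle, take an isotropic maximizer $W$ of largest dimension, and suppose that $W\ne W^*$. The maps $\mathsf M_i,\mathsf N_i,\mathsf O$ have the same indices for $W$ and for $W^*$. Hence, on passing from $W$ to $W^*$, the dimensions of $U_1,U_2,U_3,Y_1,Y_2$ all increase by the same number $e$, and that of $W$ increases by $3e$. In particular $e>0$. The map
$$
U_1\oplus U_2\oplus U_3\to Y_1\oplus Y_2,\qquad(z_i)\mapsto\big(x_1(z_2+z_3),x_2(z_1+z_3)\big)
$$
is onto in both cases, so the dimension of its kernel also increases by $e$. We can thus find $z_i\in W^*\cap K_i$, not all in $W$, with $x_1z_2=-x_1z_3$ and $x_2z_1=-x_2z_3$.

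Let $W'$ be their span. The maps $\mathsf M_i,\mathsf N_i,\mathsf O$ are onto for $W'$, so $W+W'$ is a maximizer. For $i\ne i'$, the three numbers $\omega(\pi_jz_i,\pi_jz_{i'})$ add up to zero and two of them vanish, so all three do. Hence $W'$ is isotropic. As $W'\subset W^*$, the sum $W+W'$ is isotropic too, which contradicts the choice of $W$.

So $W=W^*$, and \eqref{star} gives $\sum_j\dim\pi_jW\ge3d$. By isotropy each term is at most $d$, and therefore equal to $d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}(ii)]
Let $J=\{j:\alpha_j<\frac12\}$, let $\beta$ be as in \eqref{ext}, and take $W$ from Lemma \ref{full}. By \eqref{lag}, adding $\frac\epsilon2\sum_{j\in J}|\xi_j|^2$ to $\phi$ transforms $\cL$ by $x_j\mapsto x_j+\epsilon\xi_j$ for $j\in J$. This preserves isotropy and the dimensions of the $\pi_jW$. It also preserves $\delta_\beta$, because $2\beta_j-1=0$ for $j\in J$. So $\sigma$ does not depend on $\epsilon$.

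For $j\in J$, consider the map $(x,\xi)\mapsto x+\epsilon\xi$ from the Lagrangian subspace $\pi_jW$ to $\R^d$. Its determinant is a polynomial in $\epsilon$. It does not vanish at $\epsilon=i$, since $|x+i\xi|^2=|x|^2+|\xi|^2$ on the complexification of $\pi_jW$. Outside a finite set of $\epsilon$, the transformed subspace therefore has $\dim x_jW=d$ for all $j\in J$, and
$$
\delta_\alpha(W)=\kappa(H,\beta)+d\sum_j(\beta_j-\alpha_j)=2\big(\sigma_0(\alpha)-\sigma(H,\alpha)\big).
$$
Proposition \ref{lower} concludes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Non-degenerate phases}
Suppose that $H,M_1,M_2,M_3$ are invertible on $\Supp m$, and let $k$ be the minimum of $\rk\Omega$ there. Then $N$, $G$ and $C(0)$ have full rank. The exponent is concave on $[\frac12,1]^3$ by \eqref{kappa}, so \eqref{table} gives on this cube
$$
\sigma=\min\Big\{\sigma_0(\alpha),\ \ d\min_j\alpha_j,\ \ \frac k4+\Big(d-\frac k2\Big)\Big(\alpha_1+\alpha_2+\alpha_3-\frac32\Big)\Big\}.
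$$
The other exponents are given by \eqref{ext}. If $\Omega$ is singular at a point near which $m$ is smooth and non-zero, then the range of \eqref{BG} within the cube is exactly the tetrahedron of \cite{BG}. This is always the case in odd dimension.

\subsection{Degenerate phases}
The phases coming from dispersive equations have the form $\phi=\sum_{j=1}^3\varphi_j(\xi_j)$. For them $\Omega=0$ and $M_j=-\Hess\varphi_j$, and one finds
$$
\rk N=\rk M_1+\rk M_2,\qquad\rk C=\rk M_1+\rk M_2+\rk M_3 .
$$
For general phases, the estimate at $v_C$ is not a consequence of the others.

\begin{ex}
Any three matrices $M_j$ with the same antisymmetric part come from a quadratic phase. Take $d=3$ and
$$
M_j=\begin{pmatrix}0&1&0\\0&0&0\\0&0&\mu_j\end{pmatrix},\qquad(\mu_1,\mu_2,\mu_3)=(2,2,-1).
$$
Then $H$, $\Omega$, $N$ and all the $M_j$ are singular, while $\det C(s)$ is a non-zero multiple of $s(1-s)$. By Corollary \ref{iff}, the only case of \eqref{BG} with $p,q\le2\le r$ which holds for this phase is
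$$
\|B_\lambda(f,g)\|_3\lesssim\lambda^{-3/2}\|f\|_{3/2}\|g\|_{3/2}.
$$
\end{ex}

\subsection{Symbols without compact support}
Let $\phi$ be a quadratic form with Hessian $H$, and let $p,q\le2\le r$. If $\sigma(H,\alpha)=\sigma_0(\alpha)$, then \eqref{BG} holds for every Coifman--Meyer symbol and every $\lambda>0$. To see this, argue as in \cite[Theorem 6.7]{BG}: truncate $m$ at $|\xi|\sim\rho$, rescale by \eqref{basic}, apply Theorem \ref{main} with $\lambda\rho^2$ in place of $\lambda$, and let $\rho\to\infty$. The constants are uniform, since they involve only finitely many of the Coifman--Meyer bounds.

Conversely, if $\sigma(H,\alpha)<\sigma_0(\alpha)$, then \eqref{basic} and Theorem \ref{main}(ii) show that $e^{i\phi}\notin\Ma$. Corollary \ref{iff} therefore lists all the quadratic forms $\phi$ for which $e^{i\phi}$ is a bilinear multiplier from $L^p\times L^q$ to $L^r$, in the range $p,q\le2\le r$.

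\end{document}
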